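# The fundamental group in the Yamabe problem for higher order curvatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-Yamabe problem is posed on closed $n$-manifolds carrying a $k$-admissible metric. For $k\ge n/2$ the fundamental group of such a manifold is finite, while for $n-2k$ larger than about $\sqrt n$ it is arbitrary. We treat the range in between, without assuming conformal flatness. For each $a>0$ and all large $n$, the group is virtually free whenever the scalar curvature satisfies $(n-2k)\max R/\min R\le n^{1/2-a}$. The exponent $1/2$ is optimal. We deduce this from an extension of Myers' theorem in which one Ricci eigenvalue is allowed to be negative.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$, with Schouten tensor
$$A=\frac1{n-2}\Big(Ric-\frac{R}{2(n-1)}g\Big).$$
Write $\sigma_k$ for the $k$-th elementary symmetric polynomial, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}\subset\mathbf R^n$. The metric is *$k$-admissible* if the eigenvalues $\lambda(A)$ lie in $\Gamma_k$ everywhere. The $k$-Yamabe problem asks for an admissible conformal metric with
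$$\sigma_k(\lambda(A))=\text{const}. \tag{1.1}$$

Sheng, Trudinger and Wang [STW] solved (1.1) for $2\le k\le n/2$ when it is variational. Chen, Gao and Wu [CGW] recently removed the variational assumption in a range which includes $n-2k\le7$. These theorems start from an admissible metric; this is condition (C1) of [STW]. One therefore wants to know which manifolds carry one.

The fundamental group is understood at the two ends of the scale. If $k\ge n/2$, the Ricci curvature is positive [GVW], so $\pi_1(M)$ is finite. If $n-2k$ exceeds roughly $\sqrt n$, every finitely presented group occurs, by a theorem of Botvinnik and Labbi [BL]. In between, connected sums realize all finitely generated free groups. Restrictions have been found for locally conformally flat manifolds [Go, GLW], but those arguments are not available when the Weyl tensor is arbitrary.

In this intermediate range the Ricci tensor has at most one negative eigenvalue. That fact alone does not suffice. Wolfson conjectured that $\pi_1(M)$ is virtually free when the two lowest Ricci eigenvalues have positive sum, and Chen and Zhang [CZ] disproved this.

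In the other direction, Cucinotta and Mondino [CM] proved that almost nonnegative Ricci curvature, together with a positive lower bound for that sum, makes a manifold coarsely one-dimensional. Theirs is the closest earlier result. It rests on the theory of Ricci limit spaces, and its smallness constant is not explicit in $n$. For admissible metrics the negative eigenvalue is only polynomially small in $n$, so the dependence on the dimension is the essential point.

We prove that any negative power of $n$ is small enough. This gives virtual freeness for $n-2k$ up to $n^{1/2-a}$, while $T^2\times S^{n-2}$ is admissible for $n-2k\ge\sqrt n$. Our result has two limitations: $n$ must be large, and the ratio $\max R/\min R$ must be controlled. We do not obtain an obstruction to all admissible metrics; see §6.1.

Section 2 states the results and reduces them to two lemmas on hypersurfaces of prescribed mean curvature. Section 3 contains estimates for the heat kernel and the distance function, with constants independent of $n$. The two lemmas are proved in Sections 4 and 5, and Section 6 contains some remarks.

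## 2. The main results

**2.1. The main results.** A group is *virtually free* if it has a free subgroup of finite index. Finite groups are included.

**Theorem 2.1.** *For every $a>0$ there is $n_0(a)$ with the following property. Let $n\ge n_0(a)$ and $2\le k<n/2$. If $M^n$ carries a $k$-admissible metric with*
$$(n-2k)\,\frac{\max_MR}{\min_MR}\le n^{1/2-a}, \tag{2.1}$$
*then $\pi_1(M)$ is virtually free.*

For solutions of (1.1), Maclaurin's inequality supplies the lower bound on $R$. If $\sigma_k$ has the same value as on the unit sphere, then $R\ge n(n-1)$. Hence we obtain the following.

**Corollary 2.1.** *Let $n\ge n_0(a)$ and $2\le k<n/2$, and suppose $\pi_1(M)$ is not virtually free. Then every admissible solution of (1.1), normalized in this way, has $\max R>n(n-1)\,n^{1/2-a}/(n-2k)$.*

Theorem 2.1 follows from a statement about the Ricci eigenvalues $\rho_1\le\rho_2\le\dots\le\rho_n$.

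**Theorem 2.2.** *For every $a>0$ there is $n_1(a)$ with the following property. If $n\ge n_1(a)$ and $(M^n,g)$ satisfies*
$$\rho_1\ge-n^{-a},\qquad \rho_2\ge1, \tag{2.2}$$
*then its universal cover is quasi-isometric to a tree. In particular, $\pi_1(M)$ is virtually free.*

In proving Theorem 2.2 we may assume that $a\le1$ and that the universal cover $N$ is noncompact. Put
$$\varepsilon=n^{-a},\qquad t=\varepsilon^{-1/4},\qquad h_0=1/t .$$
The letters $C,c$ denote positive absolute constants. The symbol $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in $M$, when $a$ and the other auxiliary constants are fixed. We always take $n$ large.

Let $h$ be a smooth function on $N$ with $|h|\le h_0$. A set $\Omega\subset N$ of locally finite perimeter is *$h$-minimizing* if it minimizes $\mathrm{Per}(\Omega)-\int_\Omega h$ under compactly supported changes. We take $\Omega$ open, with $\Sigma=\partial\Omega$ equal to the support of the perimeter measure.

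We use the following standard facts [Mg]. Outside a closed $\mathcal H^{n-1}$-null set, $\Sigma$ is smooth with mean curvature $h$. Every point of $\Sigma$ touched from one side by a ball is a smooth point. Minimizers satisfy density estimates and are locally compact in $L^1$.

The proof has two parts. Both lemmas assume (2.2).

**Lemma 2.1.** *There is $D=D(M,g)$ such that each connected component of the boundary of an $h$-minimizing set has diameter at most $D$.*

**Lemma 2.2.** *If $\Omega$ is $h$-minimizing with $h\equiv h_0$, then $\Omega=N$.*

**2.2. Strategy of the proof.** Separating the universal cover by hypersurfaces of bounded diameter is a method from the study of scalar curvature [GL, CLL]. There the diameter is bounded by the Gauss equation. Here that equation involves the uncontrolled Weyl tensor, so we use Brownian motion instead.

A Brownian path starting near $\Sigma$ tends to stay near $\Sigma$. Usually it also moves to points where the heat kernel has larger entropy. The entropy is bounded, so this must stop. We show that it stops only where the heat kernel resembles a one-dimensional Gaussian in the distance to $\Sigma$. Two such kernels either almost coincide or are almost disjoint. This assigns to each point of $\Sigma$ a locally constant label, and points with the same label are a bounded distance apart.

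Lemma 3.1 relies on the relation between the entropy of the heat kernel and its Fisher information in the starting point. This relation comes from Bamler [Ba], and was applied to volume growth by Ge [Ge] and Koirala [Ko].

**2.3. The cone $\Gamma_k$.** We deduce Theorem 2.1 from Theorem 2.2. Put $\kappa=n-2k$ and $J=\sigma_1(\lambda(A))=R/(2(n-1))$, so that $Ric=(n-2)A+Jg$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$.

The cone $\Gamma_k$ is convex and symmetric, so any group of eigenvalues may be replaced by its mean. Doing this for $\lambda_2,\dots,\lambda_n$ gives $\lambda_1>-(n-k)J/(n(k-1))$. This is the estimate of [GVW]:
$$\rho_1>-\frac{\kappa(n-1)}{n(k-1)}J\ge-\frac{3\kappa}{n}J. \tag{2.3}$$

Next average $\lambda_1,\lambda_2$, and separately the remaining eigenvalues. This gives $m(-x,-x,1,\dots,1)\in\Gamma_k$ with $m>0$ and $x\ge-1$. Thus $J=m(n-2-2x)\le mn$, and
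$$\rho_2\ge\tfrac12(\rho_1+\rho_2)=m(n-2-nx).$$
We have $\sigma_k(-x,-x,1,\dots,1)=\binom{n-2}{k-1}Q(x)$, where
$$Q(x)=\alpha-2x+\gamma x^2,\quad \alpha=1+\frac{\kappa-1}{k},\quad \gamma=\frac{k-1}{n-k},\quad 1-\alpha\gamma=\frac{n-1}{k(n-k)} .$$
For $x\ge-1$, this vector lies in $\Gamma_k$ exactly when $x$ is less than the smaller root $x_0=\alpha/(1+\sqrt{1-\alpha\gamma})$.

Under (2.1) we have $\kappa=o(\sqrt n)$, so $x_0=1-(2+o(1))/\sqrt n$. Therefore $\rho_2\ge J/\sqrt n$. Scale the metric so that $\min J=\sqrt n$. Then $\rho_2\ge1$, and (2.1), (2.3) give $\rho_1\ge-3n^{-a}\ge-n^{-a/2}$. Theorem 2.2 applies. $\square$

To see that the exponent is optimal, take the product metric on $T^2\times S^{n-2}$. It corresponds to $x=(n-2)/n<1$. The function $Q$ decreases on $x\le1$, and $Q(1)=(\kappa^2-n)/(k(n-k))$. So this metric is $k$-admissible whenever $n-2k\ge\sqrt n$. Both $R$ and $\sigma_k$ are constant, and the fundamental group is $\mathbf Z^2$.

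**2.4. Proof of Theorem 2.2, assuming Lemmas 2.1 and 2.2.** We first claim that there is $D_1=D_1(M,g)$ with the following property: if $\Omega$ is $h$-minimizing and $h=h_0$ on $B(y,D_1)$, then $y\in\Omega$.

If not, take counterexamples with $D_1\to\infty$, and move the centres into a compact set by deck transformations. A subsequence converges to an $h_0$-minimizing set. By the density estimates the limit is not $N$, contradicting Lemma 2.2.

Now let $\mathrm{dist}(o,o')=2r$ with $r>D_1+1$. Choose $h=h_0$ on $B(o,r)$ and $h=-h_0$ outside $B(o,r+1)$. The functional has a minimizer $\Omega$ among sets of finite volume. Apply the claim to $\Omega$ and to its complement. We find that $\Sigma$ separates $o$ from $o'$ and lies in $\{|\mathrm{dist}(o,\cdot)-r|\le D_1+1\}$.

Since $N$ is simply connected, one component of $\Sigma$ already separates $o$ from $o'$ (the Phragmén–Brouwer property). This component meets a minimizing geodesic from $o$ to $o'$ within $D_1+1$ of its midpoint. By Lemma 2.1, every path from $o$ to $o'$ passes within $D+D_1+1$ of the midpoint. The same is trivially true if $r\le D_1+1$.

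A geodesic space with this bottleneck property is quasi-isometric to a tree [Ma, Theorem 4.6]. A finitely generated group quasi-isometric to a tree is virtually free [GH, Chapter 7]. $\square$

## 3. The a priori estimates

At each point choose, measurably, a unit eigenvector for $\rho_1$. Let $\xi^\perp$ be the component of a vector $\xi$ orthogonal to it. Then
$$Ric(\xi,\xi)\ge|\xi^\perp|^2-\varepsilon|\xi|^2,\qquad |\xi\wedge\eta|\le|\xi^\perp||\eta|+|\xi||\eta^\perp|. \tag{3.1}$$

**3.1. The heat kernel.** Let $P_\sigma=e^{\sigma\Delta}$, let $p=p^x_\sigma$ be the heat kernel, and let $\mu^x_\sigma=p^x_\sigma\,d\mathrm{vol}$. This is the law of $X_\sigma$, the diffusion with generator $\Delta$ starting at $x$. We write $\mathbb E$ and $\mathbb P$ for expectation and probability, and abbreviate $\mathbb Ef(X_\sigma)$ to $\mathbb Ef$ when the time is clear. The total variation distance is $\|\mu-\mu'\|=\sup_B|\mu(B)-\mu'(B)|$.

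Since $N$ has bounded geometry, $p$ and its derivatives have Gaussian decay. The surface and curvature measures used below grow at most exponentially. This justifies our integrations by parts.

For $\sigma\le1/\varepsilon$ the bound $Ric\ge-\varepsilon$ gives the following dimension-free inequalities [BGL, §§3.2, 4.7, 5.5]:
$$\mathrm{Var}f\le C\sigma\,\mathbb E|\nabla f|^2,\qquad \mathrm{Ent}f^2\le C\sigma\,\mathbb E|\nabla f|^2, \tag{3.2}$$
$$|\nabla P_\sigma f|\le CP_\sigma|\nabla f|,\qquad|\nabla P_\sigma f|^2\le\frac C\sigma P_\sigma f^2, \tag{3.3}$$
$$|\nabla\log P_\sigma f|^2\le\frac C\sigma\log\frac1{P_\sigma f}\qquad(0\le f\le1,\ f\not\equiv0). \tag{3.4}$$
In (3.2) the variance and entropy are taken under $\mu^x_\sigma$. It implies Gaussian concentration: $\mathbb P(|f-\mathbb Ef|\ge r)\le2e^{-cr^2/\sigma}$ for $1$-Lipschitz $f$.

Put $b=\nabla\log p$, and define
$$S(x,\sigma)=-\mathbb E\log p,\qquad I(x,\sigma)=\partial_\sigma S=\mathbb E|b|^2,\qquad \mathcal D=\mathbb E\big(|\nabla b|^2+|b^\perp|^2\big).$$
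Bochner's formula and (3.1) give
$$\partial_\sigma I\le-2\mathcal D+2\varepsilon I. \tag{3.5}$$
In particular $I(x,\sigma')\le CI(x,\sigma)$ for $\sigma\le\sigma'\le1/\varepsilon$. Since $\mathbb E\,\mathrm{div}\,b=-I$, we have $\mathcal D\ge I^2/n$, and hence $I(x,1)\le Cn$.

By duality, (3.3) gives, for $s,\sigma\le1/\varepsilon$,
$$\|\mu^x_\sigma-\mu^y_\sigma\|\le\frac{C\,\mathrm{dist}(x,y)}{\sqrt\sigma},\qquad \|\mu^x_{\sigma+s}-\mu^x_\sigma\|\le C\sqrt{sI(x,\sigma)}. \tag{3.6}$$
For the second inequality, write $\int f(p_{\sigma+s}-p_\sigma)=-\int_0^s\!\int\nabla P_rf\cdot\nabla p_\sigma\,dr$.

Finally, $S(\cdot,\sigma)$ is continuous and invariant under deck transformations, so it is bounded.

**Lemma 3.1.** (i) *If $8\log n\le\sigma\le1/\varepsilon$ and $s\le1/\varepsilon$, then*
$$0\le S(x,s+\sigma)-\mathbb ES(X_s,\sigma)\le Cs/\sigma,\qquad \mathbb E\|\mu^{X_s}_\sigma-\mu^x_{s+\sigma}\|\le C\sqrt{s/\sigma}.$$

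(ii) *Let $16\log n\le\tau\le1/(4\varepsilon)$ and $G=S(x,2\tau)-S(x,\tau)$. Then*
$$I(x,2\tau)\le CG/\tau,\qquad \mathbb P\big(S(X_\tau,\tau)<S(x,\tau)+1\big)\le C/G .$$

*Proof.* Let $W_r$ be damped parallel transport along the diffusion starting at $z$. Thus $DW/dr=-Ric\,W$, and $\partial_vP_rf=\mathbb E\,df(W_rv)$ [Hs].

By (2.2), $\|W_r\|\le e^{\varepsilon r}$ and $\|\Lambda^2W_r\|\le e^{-(1-\varepsilon)r}$. So all singular values but the first have square at most $e^{-(1-\varepsilon)r}$. For $r=\sigma/2$ we obtain $|W_r|_{HS}^2\le C$.

By (3.3),
$$|\partial_vP_\sigma f|^2\le\mathbb E|W_rv|^2\,P_r|\nabla P_rf|^2\le\frac C\sigma\,\mathbb E|W_rv|^2\,P_\sigma f^2 .$$
Take the supremum over $f$, and sum over an orthonormal basis. This yields
$$\int\frac{|\nabla_zp^z_\sigma(y)|^2}{p^z_\sigma(y)}\,dy\le\frac C\sigma. \tag{3.7}$$

Apply the logarithmic Sobolev inequality for $\mu^x_s$ to $z\mapsto\sqrt{p^z_\sigma(y)}$, and integrate in $y$. The left side is $S(x,s+\sigma)-\mathbb ES(X_s,\sigma)$, and the right side is at most $Cs/\sigma$ by (3.7). The left side is also the mean relative entropy of $\mu^{X_s}_\sigma$ with respect to $\mu^x_{s+\sigma}$. Pinsker's inequality completes (i).

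The first assertion of (ii) follows from the near monotonicity of $I$. For the second, Cauchy–Schwarz, (3.7) and (3.2) give
$$|\nabla S(z,\tau)|^2\le\frac C\tau\mathrm{Var}(\log p^z_\tau)\le CI(z,\tau)\le\frac C\tau\big(S(z,\tau)-S(z,\tau/2)\big).$$
By (3.2) and (i), the variable $S(X_\tau,\tau)$ has variance at most $C(G+1)$ and mean at least $S(x,\tau)+G-C$. Now apply Chebyshev's inequality. $\square$

**3.2. The distance function.** Let $\Omega$ be $h$-minimizing with $\Sigma\ne\emptyset$. Put
$$d=\mathrm{dist}(\cdot,\Sigma),\qquad w=h_0+\varepsilon d,$$
and let $\partial$ denote differentiation along $\nabla d$.

Up to a null set, $N$ is the union of the normal geodesic rays leaving the smooth part of $\Sigma$, each stopped at its cut point. On each ray the Jacobian $\theta$ satisfies $\theta(0)=1$, and $\partial\theta\le w\theta$ by the Riccati inequality. Hence $w\theta\,ds-d\theta$ is a nonnegative measure on the ray. Here $\theta$ is extended by zero after the cut point, which may produce an atom.

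Integrating these measures over both families of rays gives a measure $\nu\ge0$. On each side $\Omega'$ of $\Sigma$, integration by parts along the rays gives
$$\int_{\Omega'}\partial\varphi+\int_\Sigma\varphi=\int_{\Omega'}\varphi\,d\nu-\int_{\Omega'}w\varphi. \tag{3.8}$$
The function $\varphi$ need only be Lipschitz along each ray, with sufficient decay. Its values on $\Sigma$ and at cut points are its limits along the ray. In particular, as distributions,
$$\Delta d=2\mathcal H^{n-1}|_\Sigma+w-\nu .$$

Let $\varphi\ge0$ be Lipschitz on $N$. Compare $\Omega$ with $\Omega\cup\{\varphi>s\}$ and with $\Omega\setminus\{\varphi>s\}$, and integrate in $s$. The coarea formula gives
$$\int_\Sigma\varphi\le\int_{N\setminus\Omega}(|\nabla\varphi|-h\varphi),\qquad \int_\Sigma\varphi\le\int_{\Omega}(|\nabla\varphi|+h\varphi). \tag{3.9}$$
Together with (3.8), this gives the form of minimality that we need:
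$$\int\varphi\,d\nu\le\int\big(|\nabla\varphi|+\partial\varphi\big)+2\int w\varphi. \tag{3.10}$$

We also have $\Delta d^2\le2+2dw\le2+t^{-1/2}+2t^{-3/2}d^2$. For fixed $K$ and $\sigma\le Kt$, it follows that
$$\mathbb E\,d(X_\sigma)^2\le(1+o(1))\big(d(x)^2+2\sigma\big). \tag{3.11}$$
If also $d(x)\le K\sqrt t$, then $\mathbb Ew^2\le C_Kt^{-2}$.

**3.3. Alignment of gradients.** A Lipschitz function with small Laplacian has its gradient close to the exceptional direction.

**Lemma 3.2.** *Let $f$ be $1$-Lipschitz, with $\Delta f$ a signed measure of at most exponential growth. Let $1\le\tau\le1/\varepsilon$ and $V=\int_\tau^{2\tau}\!\int p_\sigma\,d|\Delta f|\,d\sigma$. Then*
$$\frac1\tau\int_\tau^{2\tau}\mathbb E|(\nabla f)^\perp|^2\,d\sigma\le C\tau^{-1/3}\Big(1+\frac V{\sqrt\tau}\Big).$$

*Proof.* Divide $[\tau,2\tau]$ into intervals of equal length $s\approx\tau^{1/3}$. Consider one of them, with right endpoint $\sigma_1$, and let $V_1$ be its contribution to $V$.

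Put $F=P_{\sigma_1-\sigma}f$. Then $|\nabla F|\le C$, and Bochner's formula gives
$$\partial_\sigma\mathbb E|\nabla F|^2\ge2\mathbb E|(\nabla F)^\perp|^2-C\varepsilon.$$
So the integral of $\mathbb E|(\nabla F)^\perp|^2$ over the interval is at most $C$.

Put $u=f-F$ and $\Psi(u)=\sqrt{s+u^2}-\sqrt s$. Then
$$\partial_\sigma\mathbb E\Psi(u)=\mathbb E\Psi''(u)|\nabla u|^2+\int p\,\Psi'(u)\,d\Delta f .$$
Since $u=0$ at time $\sigma_1$, both $\sup_\sigma\mathbb E\Psi(u)$ and $\int\mathbb E\Psi''(u)|\nabla u|^2d\sigma$ are at most $V_1$.

Where $|u|\le\sqrt s$ we have $\Psi''\ge c/\sqrt s$. Elsewhere $|\nabla u|^2\le C\le C\Psi(u)/\sqrt s$. Hence $\int\mathbb E|\nabla u|^2d\sigma\le C\sqrt s\,V_1$. Summing over the intervals gives the result. $\square$

Now let $\psi=\psi(d)$ be either $1$ or $\min(d/\sqrt t,1)$. Define
$$f=\int_0^d\psi,\qquad m(\sigma)=\mathbb E(\psi'+\psi w)+\int p\psi\,d\nu,\qquad \vartheta(\sigma)=\mathbb E\big(1-\psi+|(\nabla f)^\perp|^2\big).$$
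The next lemma improves $\mathcal D\ge I^2/n$ to approximately $\mathcal D\ge I^2$ when $m$ and $\vartheta$ are small.

**Lemma 3.3.** *Suppose that $\mathcal D\le KI/\sigma$ at a time $\sigma\le1/\varepsilon$. Then for every $\Lambda\ge2$,*
$$\Big(1-\frac{C(1+K)}{\log\Lambda}-\frac{2K}\sigma-3\Lambda^2\vartheta\Big)I\le\sqrt{\mathcal D}+\Lambda m\sqrt I .$$

*Proof.* Put $\beta=b\cdot\nabla d$. The rays are geodesics, so $|\partial\beta|\le|\nabla b|$. Let $\hat\beta$ be $\beta$ truncated at $\pm\Lambda\sqrt I$.

Apply (3.8) to $p\psi\hat\beta$ on both sides and add. The terms on $\Sigma$ cancel, because $\hat\beta$ has opposite limits on the two sides. Hence
$$\mathbb E\psi\beta\hat\beta\le\sqrt{\mathcal D}+\Lambda m\sqrt I.$$

By (3.2), $\mathrm{Ent}|b|^2\le CKI$. So the set $\{|b|>\Lambda\sqrt I\}$ contributes at most $C(1+K)I/\log\Lambda$ to $I$, and on it $\beta\hat\beta\ge0$. On its complement $\hat\beta=\beta$, and (3.1) gives
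$$|b|^2-\psi\beta^2=(1-\psi)|b|^2+\psi|b\wedge\nabla d|^2\le2|b^\perp|^2+3\Lambda^2I\big(1-\psi+|(\nabla f)^\perp|^2\big).$$
Take expectations and use $\mathbb E|b^\perp|^2\le KI/\sigma$. $\square$

## 4. Proof of Lemma 2.1

Fix a large absolute constant $L$, and put
$$\delta=e^{-L},\qquad U=\{d\le L\sqrt t\},\qquad S(x)=S(x,t).$$
A point $x\in U$ is *regular* if
$$\mathbb P\big(X_t\in U,\ S(X_t)\ge S(x)+1\big)\ge1-\delta .$$
Otherwise it is *critical*. A point $z$ is a *root* if
$$d(z)\le2L\sqrt t,\qquad I(z,2t)\le K_0/t .$$
The constant $K_0=K_0(a,L)$ is fixed in the proof of Lemma 4.3. The constants $C,c$ do not depend on $L$.

**4.1. The heat kernel at a root.** Let $z$ be a root, and let $T=Kt$ with $K\ge5$ fixed. In this subsection $C_*,c_*$ may depend on $K_0,L,K$.

For $2t\le\sigma\le T$ we have $I\le C_*/t$. By (3.9) and (3.10),
$$\int p_\sigma\,d|\Delta d|\le C_*t^{-1/2}. \tag{4.1}$$
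We first show that the part of this bound due to $\nu$ is negligible.

**Lemma 4.1.** *Put $\zeta=1+d/\sqrt t$. Then $\int\zeta p_\sigma\,d\nu=o(t^{-1/2})$, uniformly for $2t\le\sigma\le T$.*

*Proof.* We use (3.10) with a test function which decreases along the rays and whose gradient is nearly parallel to them.

Put $\lambda=e^{-S(z,2t)}$. By (3.2) and the bound on $I=\partial_\sigma S$,
$$\mathbb E\,|\log(p_\sigma/\lambda)|^2\le C_*. \tag{4.2}$$
Let $u_0=\min(p_{2t}/\lambda,1)$ and $u_s=P_su_0$. Then $\lambda u_s\le p_{2t+s}$, and
$$\int|\nabla u_0|^2\le\frac{C_*}{\lambda t},\qquad \frac{c_*}\lambda\le\int u_0^2\le\frac1\lambda .$$
The lower bound comes from (4.2).

By the spectral theorem and Jensen's inequality, $\int u_0u_r\ge c_*/\lambda$ for $r\le T$. Hence, for $t\le s\le2t$,
$$\mathbb Eu_s(X_\sigma)\ge\lambda\int u_0u_{s+\sigma-2t}\ge c_*. \tag{4.3}$$

The integrated Bochner formula gives $\int_t^{2t}\!\int|(\nabla u_s)^\perp|^2\,ds\le C_*/(\lambda t)$. Combine this with Lemma 3.2 for $f=d$, using (4.1). We can choose $s\in[t,2t]$ so that $u=u_s$ satisfies
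$$\lambda\int|(\nabla u)^\perp|^2\le C_*t^{-2},\qquad \lambda\int u\,|(\nabla d)^\perp|^2\le C_*t^{-1/3}. \tag{4.4}$$

Put $\Phi=\sqrt{1+\log(1/u)}$. By (3.4), $|\nabla\Phi|\le C_0/\sqrt t$ for an absolute constant $C_0$. Define
$$Z=\Phi+2C_0d/\sqrt t,\qquad \chi=e^{-3Z^2}.$$
Then $\partial Z\ge0$ and $Z\chi\le Cu^2$. By (3.1),
$$|\nabla\chi|+\partial\chi=6Z\chi\,(|\nabla Z|-\partial Z)\le Cu^2|\nabla\Phi\wedge\nabla d|\le Cu\,|(\nabla u)^\perp|+\frac{Cu}{\sqrt t}|(\nabla d)^\perp| .$$
So (3.10), (4.4) and Cauchy–Schwarz give
$$\lambda\int\chi\,d\nu\le C_*t^{-2/3}. \tag{4.5}$$

It remains to replace $\lambda\chi$ by $\zeta p_\sigma$. By (4.3), $\Phi\le C_*$ on a set of probability at least $c_*$. Thus (3.2) and (3.11) give $\mathbb EZ^2\le C_*$. Gaussian concentration gives $\mathbb E\zeta^4\le C_*$.

Let $\varphi=(\zeta p_\sigma-t^{1/12}\lambda\chi)_+$ and $B=\{\varphi>0\}$. On $B$,
$$\log\zeta+\log(p_\sigma/\lambda)+3Z^2>\tfrac1{12}\log t,$$
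so $\mathbb P(B)\le C_*/\log t$. Also, on $B$,
$$|\nabla\varphi|\le C\zeta p_\sigma\big(|b|+Z/\sqrt t\big).$$
By (3.10) and Hölder's inequality,
$$\int\varphi\,d\nu\le C_*t^{-1/2}\,\mathbb P(B)^{1/4}=o(t^{-1/2}).$$
Since $\zeta p_\sigma\le\varphi+t^{1/12}\lambda\chi$, the lemma follows from (4.5). $\square$

**Lemma 4.2.** *If $z,z'$ are roots and $\omega=\|\mu^z_T-\mu^{z'}_T\|$, then*
$$I(z,T)\le\frac{1+o(1)}{2(T-2t)},\qquad \mu^z_T(U)\le\frac{CL}{\sqrt K},\qquad \omega^4(1-\omega)\le\frac{CL^2}K .$$

*Proof.* For the first inequality we may assume $I(z,T)\ge1/(2T)$. Then $c_*\le tI\le C_*$ on $[2t,T]$.

Take $\psi\equiv1$. Lemma 4.1 gives $m=o(t^{-1/2})$. Lemma 3.2 and (4.1) give $\vartheta=o(1)$ outside a set of times of measure $o(t)$. At the remaining times, either $\mathcal D\ge I^2$ or $\mathcal D\le C_*I/\sigma$. In the second case Lemma 3.3, with $\Lambda\to\infty$ sufficiently slowly, gives $\mathcal D\ge(1-o(1))I^2$.

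By (3.5), $\partial_\sigma(1/I)\ge2-o(1)$ at these times, and $\partial_\sigma(1/I)\ge-o(1)$ at all times. Integration proves the first inequality.

For the second, apply (3.8) to $p\min(d,L\sqrt t)$. This gives
$$\mu^z_T(U)\le L\sqrt t\,\Big(\sqrt I+\int p\,d\nu\Big)\le CL/\sqrt K .$$

For the third, apply (3.8) to $pd$. By Lemma 4.1, $\mathbb E(d\,b\cdot\nabla d)=-1+o(1)$. Expanding the square and using (3.11), we obtain
$$T\,\mathbb E\Big|b+\frac{d\,\nabla d}{2T}\Big|^2\le\frac K{2(K-2)}-1+\frac12+\frac{L^2}K+o(1)\le\frac{CL^2}K. \tag{4.6}$$

Let $p,p'$ be the kernels of $z,z'$ at time $T$, with logarithmic gradients $b,b'$. Put $q=p/(p+p')$. Then
$$(p+p')|\nabla q|^2\le\min(p,p')\,|b-b'|^2 .$$
Both $b$ and $b'$ satisfy (4.6), with the same field $d\,\nabla d/(2T)$. Hence (3.2) bounds the variance of $q$ under each kernel by $CL^2/K$.

The two means of $q$ differ by
$$\int(p-p')q=\frac12\int\frac{(p-p')^2}{p+p'}\ge\omega^2 .$$
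The square of this difference, multiplied by $\int\min(p,p')=1-\omega$, is at most twice the sum of the two variances. This proves the third inequality. $\square$

**4.2. Critical points.**

**Lemma 4.3.** *There is $K_0(a,L)$ with the following property. If $x$ is critical and $T=Kt$ with $K\ge10$ fixed, then some root $z$ satisfies $\|\mu^x_T-\mu^z_T\|\le C/\sqrt K$.*

*Proof.* Suppose first that $\mathbb P(S(X_t)<S(x)+1)\ge\delta/2$. By Lemma 3.1(ii), $I(x,2t)\le C/(\delta t)$, so $x$ is itself a root if $K_0\ge C/\delta$.

We may therefore assume that $\mathbb P(X_t\notin U)\ge\delta/2$.

*Step 1: the choice of $z$.* Gaussian concentration gives $\mathbb Ed(X_t)\ge\frac34L\sqrt t$. By the Markov property and (3.11), for every $s\le t$,
$$\tfrac12L\sqrt t\le\mathbb Ed(X_s)\le\tfrac32L\sqrt t.$$
Using concentration again, we find that with probability at least $9/10$,
$$\tfrac14L\sqrt t\le d(X_s)\le2L\sqrt t. \tag{4.7}$$

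Take $\psi=\min(d/\sqrt t,1)$, and indicate the starting point in $m$ by a superscript. Now $\Delta f=\psi'+\psi w-\psi\nu$, so
$$\int p\,d|\Delta f|\le m,\qquad \partial_\sigma\mathbb Ef=2\mathbb E(\psi'+\psi w)-m .$$
As $f\ge0$ and $\psi'\le t^{-1/2}$, it follows that $\int_0^{2t}m^x\le2L\sqrt t$.

Choose $s$ uniformly in $[0,t]$, and let $z=X_s$. By the semigroup property, $\int_0^\tau m^z$ has mean at most $2L\tau/\sqrt t$ for $\tau\le t$. Apply Markov's inequality with threshold $100L\sqrt\tau$ at each $\tau=2^{-j}t$, and sum over $j\ge0$. With probability at least $9/10$,
$$\int_0^\tau m^z\,d\sigma\le200L\sqrt\tau\qquad\text{for all }\tau\le t. \tag{4.8}$$
By Lemma 3.1(i), with probability at least $9/10$ we also have
$$\|\mu^z_{T-s}-\mu^x_T\|\le C/\sqrt K. \tag{4.9}$$
Fix $s$ and $z$ satisfying (4.7)–(4.9).

*Step 2: $z$ is a root.* Start the diffusion at $z$. By (4.7) and (4.8), $\mathbb Ef\ge L\sqrt t/8$ for $\sigma\le ct$. Then (3.2) gives $\mathbb P(d<\sqrt t)\le C\sigma/t$. Together with Lemma 3.2 and (4.8), this gives, for $\sqrt t\le\tau\le ct$,
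$$\frac1\tau\int_\tau^{2\tau}\vartheta\le\frac{C\tau}t+CL\tau^{-1/3},\qquad \frac1\tau\int_\tau^{2\tau}m\le\frac{CL}{\sqrt\tau}.$$

Put $K_1=100/a$. Choose $\Lambda=\Lambda(a)$ so that $C(1+K_1)/\log\Lambda\le1/8$ in Lemma 3.3. There is $c_1(a)>0$ such that, whenever $\sqrt t\le\tau\le c_1t$, at least half of the times $\sigma\in[\tau,2\tau]$ satisfy
$$3\Lambda^2\vartheta\le1/8,\qquad m\le CL/\sqrt\sigma .$$

If $\mathcal D\le K_1I/\sigma$ at one of these times, Lemma 3.3 gives $\sigma I\le K_2(a,L)$. Otherwise (3.5) forces $I$ to decay over the interval. In either case,
$$2\tau I(z,2\tau)\le\max\big\{CK_2,\ 4e^{-K_1/2}\,\tau I(z,\tau)\big\}.$$

Iterate this from $\tau=\sqrt t$, where $\tau I\le Cn^2$. There are at least $\frac a{12}\log n$ dyadic steps before $c_1t$. They reduce the initial term by a factor of at least $n^3$. So $\tau I(z,\tau)\le CK_2$ at some $\tau\in[c_1t,2c_1t]$, and hence $I(z,2t)\le K_0/t$ for a suitable $K_0(a,L)$. Thus $z$ is a root.

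Finally, Lemma 4.2 gives $I(z,T-s)\le C/T$. By (3.6), we may replace $T-s$ by $T$ in (4.9). $\square$

Lemmas 4.2 and 4.3, together with (3.6), have three consequences for critical points $x,x'$ and $T=Kt$:

(a) $\mu^x_T(U)\le CL/\sqrt K$.

(b) $\|\mu^x_{T+s}-\mu^x_T\|\le C\sqrt{(t+s)/T}$ for $0\le s\le T$.

(c) If $K$ is large in terms of $L$, then $\|\mu^x_T-\mu^{x'}_T\|$ is either at most $1/10$ or at least $9/10$.

In (b) we have also used that the semigroup does not increase total variation distance.

**4.3. Completion of the proof.** Take $L$ to be an integer. Put $T_1=L^3t$ and $T_2=Kt$, with $K$ fixed and sufficiently large in terms of $L$.

Call two critical points *equivalent* if their measures at time $T_2$ are at distance less than $9/10$. By (c), this is an equivalence relation. We call its classes *labels*.

Call two points *adjacent* if their distance is at most $r=c\sqrt t$. By (3.6), we can choose $c$ so that the measures of adjacent points are within $1/100$ at all times $\sigma\ge t$.

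We shall assign to each $x\in U$ a label $\ell(x)$ such that:

1. The label of a critical point is its class.
2. If $x$ is regular, then $\mathbb P\big(X_t\in U,\ S(X_t)\ge S(x)+1,\ \ell(X_t)=\ell(x)\big)\ge1-C\delta$.
3. Adjacent points have the same label.

Let $U_v=U\cap\{S\ge v\}$. This set is empty for large $v$, and equals $U$ for very negative $v$. So it suffices to extend a labelling with these properties from $U_v$ to $U_{v-1}$.

*Definition of the label.* Critical points are labelled by property 1. Let $x\in U_{v-1}$ be regular, so that $\mu^x_t(U_v)\ge1-\delta$.

Divide the labels into two families, and let $Y,Y'$ be the corresponding parts of $U_v$. By property 3, the function $(1-\mathrm{dist}(\cdot,Y)/r)_+$ equals $1$ on $Y$ and $0$ on $Y'$. Its gradient vanishes almost everywhere on $U_v$. Hence (3.2) gives
$$\mu^x_t(Y)\,\mu^x_t(Y')\le Ct\delta/r^2\le C\delta .$$
Only countably many labels occur, and this holds for every division. So one label has probability at least $1-C\delta$. We define it to be $\ell(x)$. Then property 2 holds.

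*Verification of property 3.* Let $x,x'\in U_{v-1}$ be adjacent. If both are critical, they are equivalent. If both are regular, their measures at time $t$ are within $1/100$, so the dominant labels agree.

Suppose that $x$ is regular and $x'$ is critical. Follow the diffusion from $x$ at the times $jt$, $1\le j\le L^3$. By property 2, with probability at least $1-CL^3\delta$, these points stay in $U$ and keep the label $\ell(x)$ up to and including the first critical one, or throughout if none is critical.

On the other hand, (a) gives
$$\mathbb P(X_{T_1}\in U)\le\frac1{100}+\frac C{\sqrt L}\le\frac1{10}.$$
So, with probability at least $1/2$, some $X_{jt}$ is critical and has label $\ell(x)$.

By Lemma 3.1(i), with probability at least $9/10$, all $j\le L^3$ satisfy
$$\|\mu^{X_{jt}}_{T_2}-\mu^x_{T_2+jt}\|\le1/10,$$
provided $K$ is large in terms of $L$. By adjacency and (b),
$$\|\mu^x_{T_2+jt}-\mu^{x'}_{T_2}\|\le1/10 .$$
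Thus some critical point with label $\ell(x)$ is equivalent to $x'$. Hence $\ell(x)=\ell(x')$, and the labelling is constructed.

*The diameter bound.* By cocompactness there is $D_0=D_0(M,g)$ such that $\mu^x_\sigma(B(x,D_0))\ge99/100$ for all $x$ and for $\sigma=t,T_2$. Equivalent critical points are then within $2D_0$ of each other.

By property 2, from a regular point we can move a distance at most $D_0$, keep the label, and increase $S$ by at least $1$. After at most $\mathrm{osc}\,S+1$ such moves we reach a critical point. So the set of points with a given label has diameter at most
$$D=2D_0(\mathrm{osc}\,S+2),$$
which is independent of $\Omega$ and $h$.

By property 3, the label is constant on each component of $\Sigma\subset U$. This proves Lemma 2.1. $\square$

## 5. Proof of Lemma 2.2

Suppose $\Omega\ne N$. Put $d_+=\mathrm{dist}(\cdot,N\setminus\Omega)$ and $T=t^3$. The case $\Omega=\emptyset$, in which $d_+=0$, is included.

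The rays entering $\Omega$ now start with mean curvature $-h_0$. So (3.8) holds on $\Omega$ with $w$ replaced by $\varepsilon d_+-h_0$, and with another nonnegative measure in place of $\nu$. In particular,
$$\Delta d_+^2\le2-2h_0d_++2\varepsilon d_+^2. \tag{5.1}$$
Since $\varepsilon T=o(1)$, the estimate (3.11) holds for $d_+$ and all $\sigma\le2T$.

Let $U'=\{d_+\le\sqrt T\}$, and start the diffusion at $x\in U'$. Integrating (5.1) gives
$$h_0\int_0^T\mathbb Ed_+\,d\sigma\le CT .$$
So there is $\sigma\in[(1-t^{-1/4})T,\,T]$ with $\mathbb Ed_+(X_\sigma)\le Ct^{5/4}=o(\sqrt T)$. Applying (3.11) over the remaining time gives $\mathbb Ed_+(X_T)=o(\sqrt T)$. Thus $X_T\in U'$ with probability $1-o(1)$.

Choose $x\in U'$ with $S(x,T)>\sup_{U'}S(\cdot,T)-1$. Then $S(X_T,T)<S(x,T)+1$ with probability at least $1/2$. Lemma 3.1(ii) therefore gives $I(x,2T)\le C/T$.

Let $p=p^x_{2T}$. The first inequality in (3.9), and the modified (3.8), give
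$$\int_\Sigma p+h_0\int_{N\setminus\Omega}p\le\int_{N\setminus\Omega}|\nabla p|,\qquad \int_\Omega(h_0-\varepsilon d_+)\,p\le\int_\Sigma p+\int_\Omega|\nabla p| .$$
Adding them, we obtain
$$\frac1t=h_0\le\sqrt{I(x,2T)}+\varepsilon\,\mathbb Ed_+\le Ct^{-3/2}.$$
This is false for large $n$. The proofs of Theorems 2.1 and 2.2 are complete. $\square$

## 6. Some remarks

**6.1. The scalar curvature ratio.** The ratio in (2.1) is used only in §2.3, to turn the pointwise inequalities for $\Gamma_k$ into the uniform bounds (2.2). For admissible metrics of constant scalar curvature, Theorem 2.1 and the example $T^2\times S^{n-2}$ place the threshold for virtual freeness at $n-2k=n^{1/2+o(1)}$.

We have not been able to remove the ratio. The obstacle is the presence of necks at many different scales, where the inequalities of Section 3 lose their uniformity. In particular, we do not answer the question in [BL] on fundamental groups of $2$-admissible manifolds of dimension five.

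**6.2. The role of the dimension.** The dimension enters the proof of Theorem 2.2 in two places: the waiting time $\log n$ in Lemma 3.1, and the initial bound $I\le Cn$ in Lemma 4.3. The constants $D$ and $D_1$ depend on the metric, but they do not affect $n_1(a)$.

We do not know whether $n^{-a}$ in (2.2) can be replaced by a small absolute constant. If it can, §2.3 would allow $c\sqrt n$ on the right of (2.1).
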